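\documentclass[12pt]{article}

\usepackage{amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem*{define}{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\gex}{\mathrm{gex}}
\newcommand{\N}{\mathbf{N}}

\title{Short proofs of the Klazar--Marcus extensions of the F\"uredi--Hajnal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short, self-contained proofs of two theorems of Klazar and Marcus.
The first says that a simple ordered hypergraph on $n$ vertices which avoids a fixed permutation has $O(n)$ incidences; we reduce it to graphs by one greedy pass through the edges.
The second says that a $d$-dimensional 0-1 matrix of side $n$ which avoids a fixed $d$-dimensional permutation has $O(n^{d-1})$ 1's; we prove it by contracting one coordinate at a time, so that a double count along lines replaces the usual analysis of blocks.
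A refinement of this count lowers the general upper bound on the F\"uredi--Hajnal constant of a $k\times k$ permutation matrix from $2^{(4+o(1))k}$ to $(k-1)8^{k-1}$.
\end{abstract}

\section{Introduction}\label{intro}

The conjecture of F\"uredi and Hajnal \cite{FH}, proved by Marcus and Tardos \cite{MT}, states that an $n\times n$ 0-1 matrix avoiding a fixed permutation matrix has only $O(n)$ entries equal to 1.
Klazar and Marcus \cite{KM} extended this bound in two directions.
In this paper we give simpler proofs of both extensions.
No earlier theorem is assumed, not even that of Marcus and Tardos.

The first extension concerns ordered hypergraphs with edges of arbitrary size.
The proof in \cite{KM} combines a graph version of the Marcus--Tardos bound with two theorems of Klazar \cite{K04} and a blow-up of the forbidden pattern.
The independent proof of Balogh, Bollob\'as and Morris \cite{BBM} passes from matrices to graphs, then to edges of bounded size, and then runs the Marcus--Tardos method a second time.
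Gunby and P\'alv\"olgyi \cite{GP} prove a more general theorem by a longer argument, also based on that method.
In Section~\ref{hyper} we go from graphs to arbitrary hypergraphs in one step, with no recurrence and no change of the pattern.

The second extension concerns $d$-dimensional matrices.
The proof in \cite{KM} and the later one of Methuku and P\'alv\"olgyi \cite{MP} cut the matrix into cubical blocks, classify the blocks by their projections, and estimate each class separately; \cite{MP} also uses the Loomis--Whitney inequality.
In Section~\ref{matrices} we keep the outer frame of these proofs, namely contraction of intervals and induction on $n$ and $d$, but we contract only one coordinate at a time.
There are then no blocks to classify, and one double count measures what a contraction loses.
This also leads to a better constant, as we show in Section~\ref{remarks}.

\section{The extension to hypergraphs}\label{hyper}

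Write $[n]=\{1,\dots,n\}$. A permutation $\pi=a_1a_2\dots a_k$ of $[k]$ is encoded by the graph $P(\pi)$ on $[2k]$ with the edges $\{i,k+a_i\}$, $i\in[k]$.
Let $\gex_<(n,P(\pi))$ be the largest number of edges in a graph on $[n]$ with no ordered subgraph isomorphic to $P(\pi)$.
There is a positive integer $c=c(\pi)$ such that
\begin{equation}\label{graph}
\gex_<(n,P(\pi))\le cn\quad\mbox{for all }n.
\end{equation}
This follows from the case $d=2$ of Theorem~\ref{thm:dd}, whose proof does not use the present section, by the following device from \cite{BBM}.
Given a graph $G$ on $[n]$, form the matrix with a 1 at $(u,v)$ whenever $u<v$ and $\{u,v\}$ is an edge.
Suppose that it contains, in rows $u_1<\dots<u_{k+1}$ and columns $v_1<\dots<v_{k+1}$, the permutation matrix with 1's at $(i,a_i+1)$, $i\in[k]$, and at $(k+1,1)$.
The last of these 1's forces $u_{k+1}<v_1$, so the others form a copy of $P(\pi)$ in $G$.
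Thus if $G$ avoids $P(\pi)$, its matrix avoids a fixed permutation matrix, and (\ref{graph}) follows.

A {\em simple hypergraph} $H$ is a finite set of finite nonempty subsets of $\N=\{1,2,\dots\}$, called {\em edges}.
Its {\em vertices} are the elements of its edges, and its {\em weight} is $i(H)=\sum_{E\in H}|E|$.
It {\em contains} $P(\pi)$ if there are vertices $x_1<\dots<x_{2k}$ and distinct edges $E_1,\dots,E_k$ with $\{x_i,x_{k+a_i}\}\subset E_i$ for all $i$, and it {\em avoids} $P(\pi)$ otherwise.

\begin{define}
We let $\ex_i(n,P(\pi))$ be the largest weight of a simple hypergraph that has at most $n$ vertices and avoids $P(\pi)$.
\end{define}

Our proof adapts an argument of Gerbner and Palmer \cite{GePa} for uniform Berge hypergraphs: let each edge choose a new pair of its vertices, and note that the edges which cannot do so are cliques.
To count incidences we first cut the edges into pieces.
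This is harmless because no edge of $P(\pi)$ lies entirely to the left of another, a property already exploited in \cite[Theorem~2.3]{K04}.

\begin{thm}[\cite{KM,BBM}]\label{thm:hyper}
If $\pi$ is a fixed permutation, then
$$
\ex_i(n,P(\pi))=O(n).
$$
\end{thm}
\begin{proof}
Let $H$ be a simple hypergraph avoiding $P(\pi)$, with its vertices relabeled to lie in $[n]$.
Cut every edge of size at least $2k$ into {\em pieces}, each consisting of at least $2k$ and fewer than $4k$ consecutive elements of that edge.
Every smaller edge is a single piece.
Pieces of different edges are counted separately, even if they are equal as sets.

Start with the edgeless graph on $[n]$ and go through the pieces in any order.
If the current piece has two nonadjacent vertices, join one such pair; otherwise call the piece {\em idle}.
Let $G$ be the final graph.
Every idle piece is a clique of $G$, and the other pieces correspond bijectively to the edges of $G$.

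The graph $G$ avoids $P(\pi)$.
Indeed, in a copy of $P(\pi)$ all left endpoints precede all right endpoints, so no two of its edges come from different pieces of the same edge of $H$.
They would therefore come from $k$ distinct edges of $H$, and $H$ would contain $P(\pi)$.
By (\ref{graph}), at most $cn$ pieces are not idle.

Since $G$ avoids $P(\pi)$, it has no clique on $2k$ vertices.
So the idle pieces are whole edges of $H$, and hence are distinct cliques of $G$.
By (\ref{graph}), every nonempty subgraph of $G$ has a vertex of degree at most $2c$, and this vertex lies in at most $4^c$ cliques of the subgraph.
Deleting such vertices one at a time, we see that $G$ has at most $4^cn$ nonempty cliques.
There are thus at most $(c+4^c)n$ pieces, and $i(H)\le 4k(c+4^c)n$.
\end{proof}

The enumerative consequence drawn in \cite{KM,BBM} follows by the halving argument of Klazar \cite{K00}, which we include for completeness.

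\begin{cor}
For fixed $\pi$, the number $h(n)$ of simple hypergraphs that have all vertices in $[n]$ and avoid $P(\pi)$ is $2^{O(n)}$.
\end{cor}
\begin{proof}
Given $H$ counted by $h(2n)$, let $H'$ be the set of images of its edges under $v\mapsto\lceil v/2\rceil$.
The edges of $P(\pi)$ are disjoint, so a copy of $P(\pi)$ in the images of $k$ distinct edges of $H$ would lift to a copy in $H$.
Hence $H'$ avoids $P(\pi)$, and each $F\in H'$ with $|F|\ge2k$ is the image of fewer than $k$ edges of $H$.
Any $F$ is the image of exactly $3^{|F|}$ subsets of $[2n]$, so in all cases at most $r=9^k$ edges of $H$ have image $F$.
Listing them for each $F$, with repetitions, describes $H$ by one of at most $3^{r\cdot i(H')}$ choices.
By Theorem~\ref{thm:hyper}, $h(2n)\le 2^{O(n)}h(n)$.
Iterate, and use that $h$ is nondecreasing.
\end{proof}

\section{The extension to $d$-dimensional matrices}\label{matrices}

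We identify a $d$-{\em dimensional matrix} of side $n$ with the set $M\subset[n]^d$ of positions of its 1's, and call these positions {\em edges}.
A $d$-{\em dimensional permutation of} $[k]$ is a set $P\subset[k]^d$ of $k$ edges, any two of which differ in every coordinate.
The matrix $M$ {\em contains} $P$ if there are strictly increasing maps $g_1,\dots,g_d:[k]\to[n]$ with $(g_1(x_1),\dots,g_d(x_d))\in M$ for all $(x_1,\dots,x_d)\in P$, and it {\em avoids} $P$ otherwise.

\begin{define}
We let $f(n,P,d)$ be the largest size of a matrix $M\subset[n]^d$ avoiding $P$, and $f(n,k,d)$ the maximum of $f(n,P,d)$ over all $d$-dimensional permutations $P$ of $[k]$.
\end{define}

Let $t\in[d]$. The $t$-{\em remainder} of an edge is obtained by deleting its $t$-th coordinate.
For $n=mn_0$, divide $[n]$ into $n_0$ intervals of length $m$, called {\em windows}.
The $t$-{\em contraction} of $M$ is its image under the map that replaces $x_t$ by $\lceil x_t/m\rceil$ and keeps the other coordinates.
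As in \cite{MT,KM}, the fact that $P$ is a permutation enters through two observations.
\begin{enumerate}
\item For $d\ge2$, the $t$-remainders of the edges of $P$ form a $(d-1)$-dimensional permutation $P_t$ of $[k]$.
\item If $M$ avoids $P$, so does its $t$-contraction.
Indeed, the edges of a copy of $P$ in the contraction have distinct $t$-th coordinates, so any choice of their preimages is a copy of $P$ in $M$.
\end{enumerate}

\begin{thm}[\cite{KM}]\label{thm:dd}
If $P$ is a fixed $d$-dimensional permutation, then
$$
f(n,P,d)=O(n^{d-1}).
$$
\end{thm}

\noindent
For $k=1$ only the empty matrix avoids $P$, so we assume $k\ge2$ from now on.
The exponent is then best possible, since the $n^{d-1}$ edges with $x_1=1$ avoid $P$.
The main step is a double count in the manner of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

\begin{lemma}\label{lem:count}
Let $d\ge2$ and $n=mn_0$. If $M\subset[n]^d$ avoids a $d$-dimensional permutation $P$ of $[k]$, and $M'$ is its $t$-contraction, then
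$$
|M|\le(k-1)|M'|+n_0\binom{m}{k}f(n,k,d-1).
$$
\end{lemma}
\begin{proof}
Let $s(e)$ be the number of edges of $M$ that are mapped to $e\in M'$.
Since $s\le k-1+\binom{s}{k}$ for every $s\in\N$,
$$
|M|\le(k-1)|M'|+\sum_{e\in M'}\binom{s(e)}{k}.
$$
The sum counts the sets of $k$ edges of $M$ that have a common $t$-remainder $y$ and whose $t$-th coordinates form a subset $K$ of one window.
Such a set is determined by $K$ and $y$, and there are $n_0\binom{m}{k}$ choices for $K$.
For fixed $K$, the possible $y$ form a matrix avoiding $P_t$: each of them extends to an edge of $M$ by {\em every} element of $K$, so a copy of $P_t$ would extend to a copy of $P$.
Hence there are at most $f(n,k,d-1)$ choices for $y$.
\end{proof}

Since $f(n,k,d)$ is nondecreasing in $n$, and rounding $n$ up to a power of $k^2$ multiplies it by at most $k^2$, the next lemma proves Theorem~\ref{thm:dd}.

\begin{lemma}\label{lem:induct}
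Let $m=k^2$ and $b=\binom{m}{k}$. If $n$ is a power of $m$, then
$$
f(n,k,d)\le(k-1)(bn)^{d-1}.
$$
\end{lemma}
\begin{proof}
We use induction on $d+n$; the cases $d=1$ and $n=1$ are clear.
Let $d\ge2$ and $n=mn_0$, and let $M\subset[n]^d$ avoid $P$.
Contract the first coordinate and then the second.
The result lies in $[n_0]^2\times[n]^{d-2}$, a union of $m^{d-2}$ cubes of side $n_0$, and it avoids $P$.
So it has at most $m^{d-2}f(n_0,k,d)$ edges.
Two applications of Lemma~\ref{lem:count} and the induction hypothesis give
\begin{align*}
|M|&\le(k-1)^2m^{d-2}f(n_0,k,d)+kn_0b\,f(n,k,d-1)\\
&\le\frac{(k-1)^2+k}{m}\,(k-1)(bn)^{d-1},
\end{align*}
and $(k-1)^2+k\le m$.
\end{proof}

\section{Concluding remarks}\label{remarks}

The proofs of both theorems are now complete, and we close with a remark on the constant.
Fox \cite{Fox} showed that $f(n,k,2)\le2^{O(k)}n$, and Geneson and Tian \cite{GT} obtained $f(n,k,d)\le2^{O(k)}n^{d-1}$ for every fixed $d$.
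The best earlier general bound that we know of for $d=2$ is $2^{(4+o(1))k}n$, due to Cibulka and Kyn\v{c}l \cite{CK}.
Combining our one-coordinate contraction with Fox's idea of repeatedly halving a window improves the exponent.

\begin{thm}
For all $k\ge2$ and $d,n\ge1$, we have $f(n,k,d)\le(k-1)(8^{k-1}n)^{d-1}$.
\end{thm}
\begin{proof}
Put $\ell=2k-3$ and $m=2^\ell$. We claim that in the setting of Lemma~\ref{lem:count},
\begin{equation}\label{dyadic}
|M|\le2^{k-2}|M'|+n\binom{\ell}{k-1}f(n,k,d-1).
\end{equation}
For $x\in[n]$, halve the window of $x$ repeatedly until only $x$ remains, and let $J_1(x),\dots,J_\ell(x)$ be the discarded halves.
Let $S$ be the set of $t$-th coordinates of the edges mapped to a given $e\in M'$, and for $x\in S$ let $\beta(x)$ be the number of intervals $J_i(x)$ that meet $S$.
If we start from the window and always pass to a uniformly random half among those meeting $S$, we end at $x$ with probability $2^{-\beta(x)}$.
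So at most $2^{k-2}$ elements of $S$ have $\beta(x)\le k-2$, and the corresponding edges are covered by the first term of (\ref{dyadic}).

Label each remaining edge by its $t$-th coordinate $x$ and a set of $k-1$ indices $i$ for which $J_i(x)$ meets its set $S$.
There are at most $n\binom{\ell}{k-1}$ labels, and each specifies $k$ disjoint intervals, one of them $\{x\}$.
The edges with a given label have distinct $t$-remainders, and each of these extends to an edge of $M$ by some element of each of the $k$ intervals.
As before, these remainders avoid $P_t$. This proves (\ref{dyadic}).

Now put $b=2^{3k-4}$. We have $(2^{k-2})^2=m/2$ and
$$
(1+2^{k-2})\binom{\ell}{k-1}\le2^{k-1}2^{2k-4}=b/2.
$$
Contracting two coordinates as in Lemma~\ref{lem:induct} therefore gives
$$
f(n,k,d)\le\tfrac12m^{d-1}f(n/m,k,d)+\tfrac12bn\,f(n,k,d-1)
$$
whenever $d\ge2$ and $m$ divides $n$.
By induction, $f(n,k,d)\le(k-1)(bn)^{d-1}$ for every power $n$ of 2; the base cases are $d=1$, and $d\ge2$ with $n<m$, where $n^d\le bn^{d-1}$ because $m\le b$.
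Rounding $n$ up to a power of 2 replaces $b$ by $2b=8^{k-1}$.
\end{proof}

\end{document}
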